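# The center of quantum category $\mathcal O$ over an arbitrary base

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the center of category $\mathcal O$ of the hybrid quantum group over every commutative coefficient ring, for every value of $q$ and every weight parameter. It is the completed base change of the equivariant $K$-theory of a twisted affine Grassmannian. This extends Situ's theorems at odd complex roots of unity to roots of unity of any order, non-integral weights, positive and mixed characteristic, and non-reduced deformations. The key step is to show that every singular vector in a Verma module has a nonzero Whittaker coefficient.

## 1. Introduction

### 1.1. The category

Let $\mathfrak g$ be a complex semisimple Lie algebra with roots $\Phi$, simple roots $\alpha_i$, root lattice $Q$ and weight lattice $\Lambda$. Short roots of each simple factor have square length $2$. Put $d_\beta=(\beta,\beta)/2$, $q_\beta=q^{d_\beta}$, $d_i=d_{\alpha_i}$, $q_i=q_{\alpha_i}$, and
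$$L=\mathbb Z[q^{\pm1}],\qquad A=L[t_i^{\pm1}].$$
For $\nu=\sum\nu_i\alpha_i$ write $t^\nu=\prod t_i^{\nu_i}$.

Let $\mathbf U$ be the quantum group over $\mathbb Q(q)$, with generators $E_i,F_i,K_i^{\pm1}$. Its *hybrid form* is $U=U^-U^0U^+$. Here $U^+$ is generated over $L$ by the divided powers $E_i^{(n)}$, $U^0=L[K_i^{\pm1}]$, and $U^-$ is spanned by the PBW monomials in
$$X_\beta=(q_\beta-q_\beta^{-1})F_\beta .$$
This is the Drinfeld double form of Gaitsgory's mixed quantum group [Ga]. After inverting $q^{2s}-1$ for $1\le s\le\max d_i$, it is generated by $E_i^{(n)},F_i,K_i^{\pm1}$, as in [Si1].

For a commutative $A$-algebra $R$, let $\mathcal O_R$ be the category of $\Lambda$-graded $U\otimes_LR$-modules $M$ such that

* $K_i$ acts on $M_\lambda$ by $t_iq^{(\lambda,\alpha_i)}$;
* each vector is killed by $U^+_\nu$ for all but finitely many $\nu$.

Its center $Z(\mathcal O_R)$ is the endomorphism ring of the identity functor. Every object is the union of its finitely generated subobjects. Thus restricting to finitely generated modules, as in [Si1], does not change the center. We write $M(\lambda)_R$ for the Verma module and $1_\lambda$ for its generator.

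### 1.2. Previous results

Let $\zeta\in\mathbb C$ be a root of unity of odd order $l$. Assume that $l$ is at least the Coxeter number, prime to $|\Lambda/Q|$, and prime to $3$ in type $G_2$. Let $\hat S$ be the completion of $A\otimes\mathbb C$ at $(q,t)=(\zeta,1)$, and let $S=\hat S/(q-\zeta)$.

Bezrukavnikov, Boixeda Alvarez, Shan and Vasserot [BBASV] mapped the equivariant cohomology of the $\zeta$-fixed locus of the Langlands dual affine Grassmannian to the center. Situ [Si1] proved that, after completion, this map is an isomorphism for $R=S$ and $R=\hat S$.

Centers do not commute with specialization in general. The case $R=\mathbb C$, at the same point $(\zeta,1)$, required a second paper [Si2], using the Springer resolution and the Arkhipov–Bezrukavnikov–Ginzburg equivalence.

Integral blocks at odd complex roots of unity were then related to the affine Hecke category in [Si3, Lo]. Losev lists non-integral weights, even roots of unity and positive characteristic as expected extensions.

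Löwit [Lö] describes the complexified equivariant $K$-theory of the affine Grassmannian and its fibers. He announces work in progress with Hausel relating integral equivariant $K$-theory to the center of category $\mathcal O$ of an integral quantum group. I have not seen that work. It presumably overlaps with the case $R=A$ below, for which I claim no priority.

### 1.3. Results

Put $\hat Q=Q\oplus\mathbb Z\delta$ and
$$\hat\Phi=\{\beta+nd_\beta\delta:\beta\in\Phi,\ n\in\mathbb Z\}.$$
For $\gamma=\beta+nd_\beta\delta$, set
$$s_\gamma\bullet\lambda=\lambda-(\langle\lambda+\rho,\beta^\vee\rangle-n)\beta .$$
These reflections generate an action of $W\ltimes Q$ on $\Lambda$.

For simple $\mathfrak g$, the set $\hat\Phi$ is the real root system of an affine Kac–Moody group $\mathcal G$. This group is untwisted in types $ADE$. In types $B_n,C_n,F_4,G_2$ it has type $D_{n+1}^{(2)},A_{2n-1}^{(2)},E_6^{(2)},D_4^{(3)}$ respectively. For semisimple $\mathfrak g$ take the product. Define
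$$\mathrm{Gr}=\bigsqcup_\omega\mathcal G/\mathcal P_\omega ,$$
where $\omega$ runs over the points of $\Lambda$ in the closed fundamental alcove, and the parabolic subgroup $\mathcal P_\omega$ corresponds to the stabilizer of $\omega$. In types $ADE$ this is the affine Grassmannian of the adjoint group. Twisted Grassmannians play a similar role in [FT].

The compact torus $\mathbb T$ with character lattice $\hat Q$ acts on $\mathrm{Gr}$ with fixed point set $\Lambda$. Choose a total order $\prec$ on $\Lambda$, of type $\mathbb N$, by listing the Schubert cells in order of nondecreasing dimension. Let $\mathrm{Gr}_{\preceq\lambda}$ be the corresponding finite unions of cells. Embed $\mathbb Z[\hat Q]$ in $A$ by
$$e^{\nu+m\delta}=t^{2\nu}q^{2m},$$
and use topological $K$-theory to define
$$\mathcal K_R=\varprojlim_\lambda\ K^0_{\mathbb T}(\mathrm{Gr}_{\preceq\lambda})\otimes_{\mathbb Z[\hat Q]}R .$$

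**Theorem A.** *For every commutative $A$-algebra $R$ there is an $R$-algebra isomorphism*
$$\mathcal K_R\xrightarrow{\ \sim\ }Z(\mathcal O_R),$$
*compatible with all base changes $R\to R'$. A class acts on $M(\lambda)_R$ by its restriction to the fixed point $\lambda$.*

The new point is that there is no hypothesis on $R$, $q$ or $t$. The theorems of [Si1, Si2] are the cases $R=\hat S,S,\mathbb C$; see §6.4. Our proof does not use them.

**Corollary B.** *Let $k$ be any field, with any $q,t_i\in k^\times$. Put $\Gamma=\{\eta\in\hat Q:e^\eta=1\text{ in }k\}$, and let $H\subset\mathbb T$ be the common kernel of the characters in $\Gamma$. Then*
$$Z(\mathcal O_k)\cong\varprojlim_\lambda K^0(\mathrm{Gr}_{\preceq\lambda}^H)\otimes k .$$
*In characteristic zero this is $\prod_nH^n(\mathrm{Gr}^H;k)$. In every characteristic, the indecomposable blocks correspond to the orbits of $\langle s_\gamma:\gamma\in\hat\Phi\cap\Gamma\rangle$ on $\Lambda$.*

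We also obtain an analogue of Soergel's Endomorphismensatz. Call a $\mathcal K_R$-module *discrete* if the annihilator of each element is open in the inverse limit topology.

**Theorem C.** *For every $R$, the functor $\mathbb V:\mathcal O_R\to R\text{-Mod}$ of Whittaker coinvariants is exact, and $Z(\mathcal O_R)\cong\operatorname{End}(\mathbb V)$. It identifies the Serre quotient $\mathcal O_R/\ker\mathbb V$ with the category of discrete $\mathcal K_R$-modules.*

**Method.** We first prove that singular vectors have nonzero Whittaker coefficient (Theorem 3.1). This yields a flat $A$-module $\mathcal W$ and injections $Z(\mathcal O_R)\hookrightarrow\operatorname{Hom}_A(\mathcal W,R)$ for all $R$. Since $\mathcal W$ is flat, it can be computed in codimension one.

Reduction to codimension one follows [So, Fi, Si1]. Whittaker coinvariants serve as a Soergel functor in [Ba, Lo]. The twist needed to define a quantum Whittaker character is due to Sevostyanov [Se]. The interpolation in §3 is a form of the complex powers of Malikov, Feigin and Fuchs [MFF].

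## 2. Preliminaries

We use the conventions of [Ja]. In particular,
$$\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i,\qquad T_iE_i=-F_iK_i .$$
The $Q$-degree of $y$ is denoted by $|y|$. A weight vector is *singular* if it is killed by all $E_j^{(r)}$ with $r\ge1$.

### 2.1. Duality

Let $(y|x)$ be the Drinfeld pairing of $\mathbf U^{\le0}$ with $\mathbf U^{\ge0}$ [Ja, 6.12]. It satisfies
$$(yy'|x)=(y\otimes y'|\Delta x),\qquad (X_{\alpha_i}|E_i)=-1,$$
and $(yK_\mu|xK_\nu)=q^{-(\mu,\nu)}(y|x)$ for $y\in\mathbf U^-$, $x\in\mathbf U^+$.

For any reduced word of the longest element of $W$, the monomials $E_{\beta_N}^{(a_N)}\cdots E_{\beta_1}^{(a_1)}$ form an $L$-basis of $U^+$ [Lu, 41.1]. The monomials $X_{\beta_N}^{a_N}\cdots X_{\beta_1}^{a_1}$ form the dual basis, up to factors $\pm q^m$ [Ja, 8.29–8.30]. Thus $U^-$ is the lattice dual to $U^+$. It is independent of the word, and $U^-U^0$ is a Hopf subalgebra over $L$. The Drinfeld double relation
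$$xy=\sum(y_{(1)}|x_{(1)})\,(Sy_{(3)}|x_{(3)})\,y_{(2)}x_{(2)}\tag{2.1}$$
shows that $U\cong U^-\otimes U^0\otimes U^+$ is a subalgebra of $\mathbf U$.

The Levendorskii–Soibelman relations [DP, §9] express the $q$-commutator of two root vectors in terms of monomials in the intermediate ones. For the $X_\beta$ the coefficients lie in $L$, since the monomials form a basis of the algebra $U^-$. So for every field $k$ over $L$, the algebra $U^-_k$ is an iterated Ore extension, and hence a Noetherian domain.

### 2.2. The Shapovalov determinant

Let $\mathrm{pr}:U\to U^0$ be the triangular projection. By [DK, Prop. 1.9], the determinant of $(x,y)\mapsto\mathrm{pr}(xy)$ on $U^+_\nu\times U^-_{-\nu}$ is
$$c_\nu\prod_{\beta>0,\ m\ge1}\Big(K_\beta q_\beta^{\langle\rho,\beta^\vee\rangle-m}-K_\beta^{-1}q_\beta^{m-\langle\rho,\beta^\vee\rangle}\Big)^{\mathrm{Par}(\nu-m\beta)},$$
where $c_\nu\in\mathbb Q(q)^\times$ and $\mathrm{Par}$ is Kostant's partition function.

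An extreme monomial of the product has a unit coefficient, so $c_\nu\in L$. By (2.1), $\mathrm{pr}(xy)$ is a combination of the $K_{\nu-2\nu'}$ with $0\le\nu'\le\nu$, and the coefficient of $K_{-\nu}$ is $(y|x)$. Hence one coefficient of the determinant is the determinant of a perfect pairing. It follows that $c_\nu\in L^\times$.

Thus, up to a unit of $A$, the Shapovalov determinant of $M(\lambda)_A$ in weight $\lambda-\nu$ is
$$\prod_{\gamma\in\hat\Phi/\pm1,\ \ s_\gamma\bullet\lambda<\lambda}(1-e^\gamma)^{\mathrm{Par}(\nu-\lambda+s_\gamma\bullet\lambda)} ,\tag{2.2}$$
where $<$ is the dominance order.

### 2.3. The Whittaker functional

Order the simple roots and put $E(\nu)=E_1^{(\nu_1)}E_2^{(\nu_2)}\cdots$. Then
$$\Delta E(\nu)=\sum_{\nu'+\nu''=\nu}q^{b(\nu',\nu'')}E(\nu')K_{\nu''}\otimes E(\nu''),$$
where $b$ is the bilinear form
$$b(\nu',\nu'')=\sum_id_i\nu_i'\nu_i''+\sum_{i<j}(\alpha_i,\alpha_j)\nu_i''\nu_j' .$$
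For $y\in U^-_{-\nu}$ define $\psi(y)=(-1)^{\mathrm{ht}\,\nu}(y|E(\nu))\in L$. Then
$$\psi(1)=\psi(X_{\alpha_i})=1,\qquad \psi(yy')=q^{b(|y|,|y'|)}\psi(y)\psi(y').\tag{2.3}$$
Equivalently, $\Psi(y)=\psi(y)x^{|y|}$ is a homomorphism to the quantum torus with multiplication $x^\mu x^\nu=q^{b(\mu,\nu)}x^{\mu+\nu}$. This is Feigin's homomorphism for a Coxeter word.

### 2.4. Formulas for one simple root

Fix $i$ and write $v=q_i$, $E=E_i$, $F=F_i$, $K=K_i$ and $X=(v-v^{-1})F$. Gaussian binomials are taken in $v$. For invertible $x$ put
$$\{x\}_j=\prod_{h=0}^{j-1}(xv^{-h}-x^{-1}v^h).$$
Then $X^s=\{v^s\}_sF^{(s)}$, and the standard formula for $E^{(r)}F^{(s)}$ becomes
$$E^{(r)}X^s=\sum_{j=0}^{\min(r,s)}{s\brack j}X^{s-j}\{Kv^{2j-r-s}\}_j\,E^{(r-j)} .\tag{2.4}$$
Suppose $Kw=v^{s-1}w$, with $s\ge0$. For $r\ge1$ we get
$$E^{(r)}X^sw=\sum_{j=0}^{r-1}{r-1\brack j}\{v^s\}_j\,X^{s-j}E^{(r-j)}w ,\tag{2.5}$$
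where the terms with $j>s$ are zero. Since $X$ commutes with $E_j$ for $j\neq i$, this gives:

$(\ast)$ *If $w$ is singular and $Kw=v^{s-1}w$ with $s\ge0$, then $X^sw$ is singular.*

Choose a reduced word beginning with $i$. Let $Y\subset U^-$ be the span of the PBW monomials not involving $X=X_{\beta_1}$. Then
$$U^-=\bigoplus_{m\ge0}YX^m .$$
If $KyK^{-1}=v^py$, define $Dy=Fy-v^{-p}yF$. Put $D^{(j)}=D^j/[j]!$.

**Lemma 2.1.** *The operators $D^{(j)}$ preserve $Y$, and $D$ is locally nilpotent on $Y$. If $KyK^{-1}=v^py$, then*
$$F^{(s)}y=\sum_{j=0}^sv^{(s-j)(j-p)}D^{(j)}(y)F^{(s-j)},\tag{2.6}$$
$$X^sy=\sum_{j=0}^sv^{(s-j)(j-p)}\{v^s\}_j\,D^{(j)}(y)X^{s-j}.\tag{2.7}$$

*Proof.* Formula (2.6) follows by induction from $Fy=Dy+v^{-p}yF$, and (2.7) is a rescaling of it.

The space $\mathbf Y=Y\otimes\mathbb Q(q)$ equals $\mathbf U^-\cap T_i\mathbf U^-$. It is the subalgebra generated by the $D^sF_j$ with $j\ne i$ and $s\ge0$ [Lu, 38.1]. Since $D$ is a twisted derivation, it preserves $\mathbf Y$. It is locally nilpotent there by the Serre relations.

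The lattice $T_i^{-1}Y$ is spanned by part of the PBW basis of $U^-$ for the rotated reduced word. Therefore $U\cap T_i^{-1}\mathbf Y=T_i^{-1}Y$. For homogeneous $y\in Y$, the $v$-binomial theorem gives
$$D^{(j)}y=\sum_s(-1)^sv^{-s(p-j+1)}F^{(j-s)}yF^{(s)} .$$
Since $T_i^{-1}F=-EK$, we have $T_i^{-1}F^{(s)}\in U$. Hence $T_i^{-1}D^{(j)}y\in U\cap T_i^{-1}\mathbf Y$, and $D^{(j)}y\in Y$. ∎

We will need to invert $X$. For $u\in U$ and $m\ge0$, we have $X^su\in UX^m$ for all large $s$. It suffices to check this on generators. For $u\in Y$ it follows from (2.7). For $u=E^{(r)}$, apply to (2.4) the anti-automorphism fixing $E,F$ and inverting $K$. For the other generators it is clear. So the powers of $X$ form a left Ore set in $U$, and also in $U^-$.

In $U^-$ they form a right Ore set too, as one sees by iterating $yX=v^p(Xy-(v-v^{-1})Dy)$. Thus
$$U^-[X^{-1}]=\bigoplus_{m\in\mathbb Z}YX^m .$$
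A Verma module $M$ over any ring $R$ therefore embeds in the $U$-module $M[X^{-1}]\cong U^-[X^{-1}]\otimes_LR$. The homomorphism $\Psi$ extends to $U^-[X^{-1}]$.

## 3. Singular vectors have nonzero Whittaker coefficient

For a tuple of units $\kappa=(\kappa_j)$, let $M_\kappa$ be the Verma module with generator $1_\kappa$ satisfying $K_j1_\kappa=\kappa_j1_\kappa$.

**Theorem 3.1.** *Let $k$ be a field and $q,\kappa_j\in k^\times$. If $0\ne u\in U^-_{-\nu}\otimes k$ and $u1_\kappa$ is singular, then $\psi(u)\neq0$.*

In particular, homomorphism spaces between Verma modules in $\mathcal O_k$ have dimension at most one.

*Proof.* We use induction on $\mathrm{ht}\,\nu$, for all $k,q,\kappa$ at once. The case $\nu=0$ is clear.

The assertion is that the map
$$u\mapsto\big(\psi(u),\ (E_j^{(r)}u1_\kappa)_{j,\,r\ge1}\big)$$
is injective. This map is a specialization of a finite matrix over the Laurent polynomial ring $B=L[\kappa_j^{\pm1}]$. If injectivity fails over some field, the minors of size $\mathrm{Par}(\nu)$ lie in a maximal ideal of $B$. Its residue field is finite. So we may assume that $k$ is finite.

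Since $(\nu,\nu)>0$, there is an $i$ with $n=\langle\nu,\alpha_i^\vee\rangle>0$. Use the notation of §2.4 for this $i$, and put $\tau=v\kappa_i$ and $w=u1_\kappa$.

**Case 1: $\tau^2\in v^{2\mathbb Z}$.** Since $v$ has finite order, there is a least $a\ge1$ with $\tau^2=v^{2a}$. The automorphism changing the signs of $E_i$ and $K_i$ fixes $U^-$ and preserves singularity. So we may assume $\tau=v^a$. By minimality, $v^{2h}\ne1$ for $0<h<a$.

By $(\ast)$, the vector $X^a1_\kappa$ is singular. It generates a Verma submodule $M'\subset M_\kappa$. Put $N=M_\kappa/M'$, and assign to its component of degree $-\mu$ the integer weight $a-1-\langle\mu,\alpha_i^\vee\rangle$.

*Claim. A singular vector of negative weight in $N$ is zero.*

Form the same quotient over the ring $B'$ obtained from $B/(\tau-v^a)$ by inverting $v^{2h}-1$ for $0<h<a$. This ring is torsion-free over $L$ and maps to $k$. Inside the $\mathbf U$-module $N_{B'}\otimes_L\mathbb Q(q)$ we have
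$$N_{B'}=\bigoplus_{m<a}(Y\otimes B')X^m1_\kappa=\bigoplus_{m<a}(Y\otimes B')F^{(m)}1_\kappa ,$$
and $F^{(m)}1_\kappa=0$ for $m\ge a$. By Lemma 2.1, all $F^{(s)}$ preserve $N_{B'}$, and each vector is killed by $F^{(s)}$ for all large $s$. These operators specialize to $N$.

If $z\in N$ is singular of weight $p$, the usual commutation formula gives
$$E^{(s)}F^{(s)}z={p\brack s}z .$$
For $p<0$, the series
$$\sum_{s\ge0}{p\brack s}x^s=\prod_{h=0}^{-p-1}(1+v^{p+1+2h}x)^{-1}$$
is not a polynomial over $k$. So infinitely many of its coefficients are nonzero, which forces $z=0$. This proves the claim.

Put $s=\max(a-n,0)$. If $a\le n$, then $w$ has weight $a-n-1<0$. If $a>n$, then $X^sw$ is singular by $(\ast)$ and has weight $-s-1<0$. In both cases the claim gives $X^sw\in M'$. Thus
$$X^su=u'X^a$$
for some $u'\in U^-_k$, which is nonzero because $U^-_k$ is a domain. The element $u'$ defines a singular vector of the Verma module $M'$, and it has degree $-(\nu-\min(a,n)\alpha_i)$. By induction $\psi(u')\ne0$. Now (2.3) gives $\psi(u)\ne0$.

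**Case 2: $\tau^2\notin v^{2\mathbb Z}$.** We transport $w$ to a reflected Verma module. Work first over $B$, and put $\kappa'_j=\kappa_j\tau^{-\langle\alpha_j,\alpha_i^\vee\rangle}$. Define a $B$-linear map $\Theta:U^-_B\to U^-_B[X^{-1}]$ by
$$\Theta(yX^m)=\sum_{j\ge0}(\tau v^{-j})^{j-p}\{\tau\}_j\,D^{(j)}(y)X^{m-j},$$
for $y\in Y$ with $KyK^{-1}=v^py$. The sum is finite by Lemma 2.1. Its leading term is $\tau^{-p}yX^m$, so $\Theta$ is injective after every specialization. Define
$$\varphi:M_\kappa\to M_{\kappa'}[X^{-1}],\qquad\varphi(y1_\kappa)=\Theta(y)1_{\kappa'} .$$

Reduce modulo $\tau-v^a$, where $a\ge n$ is an integer. By (2.7), $\Theta(y)=X^ayX^{-a}$. By $(\ast)$, the assignment $1_{\kappa'}\mapsto X^a1_\kappa$ gives an isomorphism of $U$-modules $M_{\kappa'}[X^{-1}]\cong M_\kappa[X^{-1}]$. Under this isomorphism $\varphi$ is multiplication by $X^a$.

Consequently the following identities hold modulo $\tau-v^a$, for all $y\in U^-_{-\nu}\otimes B$, $z=y1_\kappa$ and $r\ge1$:
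$$E_h^{(r)}X^{-n}\varphi(z)=X^{-n}\varphi(E_h^{(r)}z)\qquad(h\ne i),\tag{3.1}$$
$$E^{(r)}X^{-n}\varphi(z)=\sum_{j=0}^{r-1}{r-1\brack j}\{\tau v^{-n}\}_j\,X^{-n-j}\varphi(E^{(r-j)}z),\tag{3.2}$$
$$\Psi(\Theta y)=\tau^c\,\Psi(y),\qquad c=\big(b(\alpha_i,\nu)-b(\nu,\alpha_i)\big)/d_i\in\mathbb Z .\tag{3.3}$$
Here (3.2) is (2.5) with $s=a-n$. An element of a free $B$-module that vanishes modulo infinitely many $\tau-v^a$ is zero. So these identities hold over $B$, and therefore over $k$.

By (3.1) and (3.2), $w'=X^{-n}\varphi(w)$ is a nonzero singular vector of $M_{\kappa'}[X^{-1}]$. Choose $m\geq0$ with $X^mw'\in M_{\kappa'}$. By (2.4),
$$\{K\}_m\,w'=E^{(m)}X^mw'\in M_{\kappa'} .$$
The eigenvalue of $K$ on $w'$ lies in $\tau^{-1}v^{\mathbb Z}$. Since $\tau^2\notin v^{2\mathbb Z}$, the operator $\{K\}_m$ acts on $w'$ by a nonzero scalar. Hence $w'\in M_{\kappa'}$.

Thus $u'=X^{-n}\Theta(u)$ is a nonzero element of $U^-_k$, of degree $-(\nu-n\alpha_i)$, and $u'1_{\kappa'}$ is singular. By induction $\psi(u')\ne0$. Now (3.3) gives $\psi(u)\ne0$. ∎

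## 4. Whittaker coinvariants

Choose a representative $\lambda_0$ in each coset of $Q$ in $\Lambda$, and set $b(\nu,\lambda)=b(\nu,\lambda-\lambda_0)$ on that coset. Let $\tilde U^-$ be $U^-$ with the product $y*y'=q^{-b(|y|,|y'|)}yy'$. By (2.3), $\psi$ is a character of $\tilde U^-$.

A $\Lambda$-graded $U^-$-module $M$ becomes a $\tilde U^-$-module by $y*m=q^{-b(|y|,\lambda)}ym$ for $m\in M_\lambda$. Define
$$\mathbb VM=L_\psi\otimes_{\tilde U^-}M,\qquad \mathbb V_jM=\operatorname{Tor}_j^{\tilde U^-}(L_\psi,M).$$
These functors commute with filtered colimits. Writing $[m]$ for the class of $m$ in $\mathbb VM$, we have
$$[ym]=q^{b(|y|,\lambda)}\psi(y)[m]\qquad(m\in M_\lambda).\tag{4.1}$$

If $M=U^-\otimes_LN$ for a graded $L$-module $N$, then $\mathbb VM=N$ and $\mathbb V_jM=0$ for $j>0$. Indeed, a free resolution of $L_\psi$ is split over $L$. This applies to Verma modules over any ring.

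**Proposition 4.1.** *We have $\mathbb V_jM=0$ for all $M\in\mathcal O_A$ and $j>0$. Hence $\mathbb V$ is exact on every $\mathcal O_R$.*

*Proof.* Call $M$ *acyclic* if $\mathbb V_jM=0$ for all $j>0$.

First let $k$ be a field over $A$. Every finitely generated object of $\mathcal O_k$ has a finite filtration by quotients of Verma modules. Since $U^-_k$ is an Ore domain, a proper quotient of a Verma module is a torsion $U^-_k$-module.

We show by induction on $j\ge0$ that $\mathbb V_j$ vanishes on all torsion objects of $\mathcal O_k$, with the convention $\mathbb V_{-1}=0$. It suffices to treat $M(\lambda)_k/N$ with $N\ne0$. A vector of maximal weight in $N$ gives an embedding $M(\mu)_k\subset N$. By Theorem 3.1 and (4.1), the map $\mathbb VM(\mu)_k\to\mathbb VM(\lambda)_k$ is an isomorphism. So all $\mathbb V_j$ vanish on $M(\lambda)_k/M(\mu)_k$, and
$$\mathbb V_j\big(M(\lambda)_k/N\big)\cong\mathbb V_{j-1}\big(N/M(\mu)_k\big).$$
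The right side is zero by induction, since $N/M(\mu)_k$ is torsion. It follows that all objects of $\mathcal O_k$ are acyclic.

Now suppose the proposition is false. Choose an ideal $\mathfrak a\subset A$ maximal among those that kill some non-acyclic object, and let $M$ be such an object. If $xy\in\mathfrak a$ with $x,y\notin\mathfrak a$, then $xM$ and $M/xM$ are acyclic, a contradiction. So $\mathfrak a$ is prime.

Let $k$ be the fraction field of $A/\mathfrak a$. The kernel and cokernel of $M\to M\otimes_Ak$ are filtered unions of objects killed by ideals strictly containing $\mathfrak a$. They are therefore acyclic, as is $M\otimes_Ak$. The long exact sequences show that the image, and then $M$, are acyclic. This is a contradiction. ∎

Let $P_\lambda=U\otimes_{U^0}A_\lambda$, where $A_\lambda$ is $A$ placed in weight $\lambda$. Let $P_{\lambda,n}$ be its quotient
$$P_{\lambda,n}=U^-\otimes(U^+/U^+_{\mathrm{ht}>n})\otimes A_\lambda .$$
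This is an object of $\mathcal O_A$ with a finite Verma filtration. Every object of $\mathcal O_R$ is a quotient of a direct sum of modules $P_{\lambda,n}\otimes_AR$.

Drop for a moment the finiteness condition in the definition of $\mathcal O_A$. Then $P_\lambda$ represents $M\mapsto M_\lambda$, and $\mathbb V$ has the right adjoint
$$N\mapsto\bigoplus_\lambda\operatorname{Hom}_A(\mathbb VP_\lambda,N)=\bigoplus_\lambda\operatorname{Hom}_L(U^+,N).$$
Here $U^+$ acts by $(xf)(x')=f(x'x)$. The largest subobject lying in $\mathcal O_A$ consists of the $f$ that vanish on almost all $U^+_\nu$.

Hence there is an $A$-free object $J\in\mathcal O_A$, with $J_\lambda=\bigoplus_\nu\operatorname{Hom}_L(U^+_\nu,A)$, such that
$$\operatorname{Hom}_{\mathcal O_A}(M,J\otimes_AN)=\operatorname{Hom}_A(\mathbb VM,N).\tag{4.2}$$
Put
$$\mathcal W=\mathbb VJ .$$
The counit of the adjunction is $\varepsilon:\mathcal W\to A$, $[f]\mapsto f(1)$. Let $j_\lambda\in J_\lambda$ be the augmentation of $U^+$. Then $\varepsilon[j_\lambda]=1$, and the singular vectors of weight $\lambda$ in $J\otimes N$ are exactly $j_\lambda\otimes N$.

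**Proposition 4.2.** *The $A$-module $\mathcal W$ is flat. For every $R$, the map*
$$Z(\mathcal O_R)\to\operatorname{End}_{\mathcal O_R}(J\otimes R)=\operatorname{Hom}_A(\mathcal W,R),\qquad z\mapsto\big(w\mapsto\varepsilon(zw)\big),\tag{4.3}$$
*is injective.*

*Proof.* The functor $N\mapsto\mathcal W\otimes_AN=\mathbb V(J\otimes_AN)$ is exact by Proposition 4.1. So $\mathcal W$ is flat.

The unit $M(\lambda)_A\to J$ sends $1_\lambda$ to $j_\lambda$. It is injective over every residue field of $A$. Otherwise its kernel would contain a nonzero singular vector $u1_\lambda$, whereas $\varepsilon[uj_\lambda]\ne0$ by (4.1) and Theorem 3.1. On each weight space it is a map from a finite free module to a free module, so it is split injective over $A$. It therefore remains injective over $R$.

By exactness and induction along a Verma filtration, the unit
$$P\otimes R\to J\otimes\mathbb VP\otimes R$$
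is injective for $P=P_{\lambda,n}$. Since $\mathbb VP$ is finite free, $P\otimes R$ embeds in a finite sum of copies of $J\otimes R$. A central element that kills $J\otimes R$ thus kills all $P_{\lambda,n}\otimes R$, and is zero. ∎

## 5. Codimension one

We use the following standard facts about Kac–Moody flag varieties [HHH, Theorem 3.1, Proposition 4.1, §5].

The Schubert cell centered at $\lambda$ is a representation of $\mathbb T$. Up to sign, its weights are the $\gamma\in\hat\Phi/\pm1$ with $s_\gamma\bullet\lambda\prec\lambda$. The closure of the line of weight $\gamma$ is a sphere joining $\lambda$ to $s_\gamma\bullet\lambda$.

There are classes $\xi^\lambda$ such that those with $\lambda\preceq\mu$ form a basis of $K^0_{\mathbb T}(\mathrm{Gr}_{\preceq\mu})$, and the others restrict to zero there. Thus $\mathcal K_R=\prod_\lambda R\,\xi^\lambda$. Their values at fixed points satisfy
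$$\xi^\lambda(\mu)=0\quad(\mu\prec\lambda),\qquad \xi^\lambda(\lambda)=\text{unit}\cdot\prod_{\gamma\in\hat\Phi/\pm1,\ s_\gamma\bullet\lambda\prec\lambda}(1-e^\gamma).\tag{5.1}$$
Every $z\in\mathcal K_A$ satisfies
$$z(\lambda)\equiv z(s_\gamma\bullet\lambda)\pmod{1-e^\gamma}.\tag{5.2}$$

Let $\mathbb F$ be the fraction field of the unique factorization domain $A$.

**Lemma 5.1.** *If a prime $\mathfrak p\subset A$ contains no $1-e^\gamma$ with $\gamma\in\hat\Phi$, then every Verma-filtered module over $A_{\mathfrak p}$ is a direct sum of Verma modules. In particular, $\mathcal O_{\mathbb F}$ is semisimple, with simple objects $M(\lambda)_{\mathbb F}$.*

*Proof.* Work over $A_{\mathfrak p}$. By (2.2), the Shapovalov pairing identifies $M(\mu)$ with the graded dual of $U^+$. Over $\mathbb F$ this also shows that $M(\mu)$ is simple.

Given an extension $0\to M(\mu)\to N\to M(\lambda)\to0$, choose a linear retraction $f:N_\mu\to A_{\mathfrak p}1_\mu$, and extend it by zero on the other weight spaces. Then $m\mapsto(x\mapsto f(xm))$ is a graded $U^+$-linear retraction $N\to M(\mu)$. So $1_\lambda$ lifts to a singular vector, and the extension splits. ∎

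Now suppose that $\mathfrak p$ has height one and contains $1-e^\gamma$, where $\gamma=\beta+nd_\beta\delta$. Then $\mathfrak p$ is generated by one of $t^\beta q_\beta^n\pm1$. Since $\beta$ is primitive in $Q$, the ring $A/\mathfrak p$ is a Laurent polynomial ring over $L$. It follows that:

* $A_{\mathfrak p}$ contains $\mathbb Q(q)$;
* $e^\eta\equiv1\pmod{\mathfrak p}$ if and only if $\eta\in\mathbb Z\gamma$;
* $1-e^{m\gamma}$ is a uniformizer of $A_{\mathfrak p}$ for every $m\ne0$.

Drinfeld's Casimir operator $\Omega$ therefore acts on $\mathcal O_{A_{\mathfrak p}}$. It fixes singular vectors and satisfies $\Omega F_i=F_i\Omega K_i^2$ and $E_i\Omega=K_i^2\Omega E_i$ [Lu, 6.1.1]. On the coset $\lambda_0+Q$ put
$$c(\lambda)=t^{2(\lambda-\lambda_0)}q^{(\lambda+\rho,\lambda+\rho)-(\lambda_0+\rho,\lambda_0+\rho)} .$$
Then $c(\lambda)/c(\lambda-\alpha_i)$ is the eigenvalue of $K_i^2$ in weight $\lambda$. So the operator $\Omega'$ given by $c(\lambda)\Omega$ in weight $\lambda$ is central. It acts on $M(\lambda)$ by $c(\lambda)$.

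We have $c(\lambda)/c(\lambda-\nu)=e^\eta$, where
$$\eta=\nu+\big((\lambda+\rho,\nu)-\tfrac12(\nu,\nu)\big)\delta .$$
For $m\ne0$, the equation $\eta=m\gamma$ says that $\nu=m\beta$ and $m=\langle\lambda+\rho,\beta^\vee\rangle-n$. We conclude:

$(\ast\ast)$ *For distinct $\lambda,\mu$ in the same $Q$-coset, $c(\lambda)-c(\mu)$ is a uniformizer of $A_{\mathfrak p}$ if $\mu=s_\gamma\bullet\lambda$, and a unit otherwise.*

**Proposition 5.2.** *There are algebra maps $\mathcal K_R\to Z(\mathcal O_R)$, compatible with base change, such that $z$ acts on $M(\lambda)_R$ by $z(\lambda)$. The action on every object is discrete.*

*Proof.* By Lemma 5.1, each $z\in\mathcal K_A$ defines a central element of $\mathcal O_{\mathbb F}$. We claim that it preserves the lattice $P=P_{\lambda,n}$ in $P\otimes\mathbb F$. Since $P$ is free over $A$, it suffices to check this after localizing at each height one prime $\mathfrak p$.

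If $\mathfrak p$ contains no $1-e^\gamma$, use Lemma 5.1. Otherwise, (5.2) and $(\ast\ast)$ show that on each set $\{\mu,s_\gamma\bullet\mu\}$, the function $z$ is a polynomial in $c$ of degree at most one, with coefficients in $A_{\mathfrak p}$. By $(\ast\ast)$ and the Chinese remainder theorem, a single $f\in A_{\mathfrak p}[x]$ satisfies $f(c(\mu))=z(\mu)$ for all Verma factors $M(\mu)$ of $P$. So $z$ acts as $f(\Omega')$, which preserves $P_{\mathfrak p}$. This proves the claim.

The action commutes with all maps between direct sums of the $P_{\lambda,n}$, since it does so over $\mathbb F$. Every object of $\mathcal O_A$ is the cokernel of such a map, and so inherits an action. To check independence of choices and naturality, take a map $M\to M'$ and surjections $P\to M$, $P'\to M'$ from such direct sums. Cover $P\times_{M'}P'$ by a third one. It surjects onto $P$, and its maps to $P$ and $P'$ commute with $z$. We obtain $\mathcal K_A\to Z(\mathcal O_A)$.

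A class that vanishes at the highest weights of the finitely many Verma factors of $P_{\lambda,n}$ kills that module. So the action on every object is discrete. On an object of $\mathcal O_R$ it commutes with $R$, by naturality. It therefore extends to $\mathcal K_R$, compatibly with base change. ∎

**Lemma 5.3.** *If $\mathfrak p$ has height one and contains $1-e^\gamma$, then for every $\lambda$,*
$$[j_\lambda]-[j_{s_\gamma\bullet\lambda}]\in(1-e^\gamma)\mathcal W_{\mathfrak p}.$$

*Proof.* We may assume $\mu=s_\gamma\bullet\lambda<\lambda$. Let $k$ be the residue field of $A_{\mathfrak p}$. By (2.2), $M(\lambda)_k$ has a nonzero singular vector $u1_\lambda$ of weight different from $\lambda$. By $(\ast\ast)$ its weight is $\mu$.

Hence $uj_\lambda=a\,j_\mu$ in $J\otimes k$ for some $a\in k$. By (4.1) and Theorem 3.1, we get $a'[j_\lambda]=a[j_\mu]$ in $\mathcal W\otimes k$, with $a'\ne0$. Applying $\varepsilon$ gives $a=a'$. Thus $[j_\lambda]=[j_\mu]$ in $\mathcal W\otimes k$. ∎

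## 6. Proofs of the main results

### 6.1. Proof of Theorem A

Since the action of $\mathcal K_A$ on $\mathcal W$ is discrete, we can define
$$\theta:\mathcal W\to\bigoplus_{\lambda\in\Lambda}A,\qquad \theta(w)=\big(\varepsilon(\xi^\lambda w)\big)_\lambda .$$
We show that $\theta$ is an isomorphism. Note that $\theta[j_\mu]=(\xi^\lambda(\mu))_\lambda$.

By Lemma 5.1 and the description of the singular vectors of $J$, we have $J\otimes\mathbb F=\bigoplus_\mu M(\mu)_{\mathbb F}$. So the $[j_\mu]$ form a basis of $\mathcal W\otimes\mathbb F$. By (5.1), $\theta\otimes\mathbb F$ is bijective. Since $\mathcal W$ is flat, $\theta$ is injective.

Let $\mathfrak p$ have height one. Define $w_\mu\in\mathcal W_{\mathfrak p}$ as follows. If there is a $\gamma$ with $1-e^\gamma\in\mathfrak p$ and $s_\gamma\bullet\mu\prec\mu$, it is unique up to sign, and by Lemma 5.3 we may put
$$w_\mu=\frac{[j_\mu]-[j_{s_\gamma\bullet\mu}]}{1-e^\gamma}.$$
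Otherwise put $w_\mu=[j_\mu]$. By (5.1), $\theta(w_\mu)$ is supported on the finite set $\{\lambda\preceq\mu\}$, and its $\mu$-coordinate is a unit of $A_{\mathfrak p}$. Hence $\theta_{\mathfrak p}$ is surjective.

Flatness also gives
$$\mathcal W=\bigcap_{\mathrm{ht}\,\mathfrak p=1}\mathcal W_{\mathfrak p}\subset\mathcal W\otimes\mathbb F .$$
Indeed, for $0\ne a\in A$, the injection of $A/aA$ into the finite product $\prod_{\mathfrak p\ni a}A_{\mathfrak p}/aA_{\mathfrak p}$ remains injective after tensoring with $\mathcal W$. So the preimage under $\theta\otimes\mathbb F$ of any element of $\bigoplus A$ lies in $\mathcal W$. Thus $\theta$ is an isomorphism.

For arbitrary $R$, Propositions 5.2 and 4.2 give maps
$$\prod_\lambda R\,\xi^\lambda=\mathcal K_R\longrightarrow Z(\mathcal O_R)\hookrightarrow\operatorname{Hom}_A(\mathcal W,R).$$
Their composite is $\operatorname{Hom}_A(\theta,R)$, which is bijective. Since the second map is injective, both maps are bijective. ∎

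### 6.2. Proof of Theorem C

Exactness is Proposition 4.1. By (4.2), endomorphisms of $\mathbb V$ on $\mathcal O_R$ correspond to endomorphisms of its right adjoint, and hence to endomorphisms of $J\otimes R$. We have just shown that (4.3) is bijective. So $Z(\mathcal O_R)\cong\operatorname{End}(\mathbb V)$.

For an $R$-module $N$, the map $\theta$ identifies $\mathcal W\otimes_AN$ with the module of continuous $R$-linear maps $\mathcal K_R\to N$. This is the cofree discrete module on $N$. Therefore $\mathbb V$ induces bijections
$$\operatorname{Hom}_{\mathcal O_R}(M,J\otimes N)=\operatorname{Hom}_R(\mathbb VM,N)=\operatorname{Hom}_{\mathcal K_R}(\mathbb VM,\mathcal W\otimes N).$$

Any discrete module $C$ is the kernel of a map $\mathcal W\otimes N_0\to\mathcal W\otimes N_1$. This map lifts uniquely to $J\otimes N_0\to J\otimes N_1$. The kernel $G(C)$ of the lift represents $M\mapsto\operatorname{Hom}_{\mathcal K_R}(\mathbb VM,C)$. By exactness, the counit $\mathbb VG(C)\to C$ is an isomorphism.

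So $\mathbb V$, viewed as a functor to discrete modules, is exact and has a fully faithful right adjoint. Such a functor is a Serre quotient functor [Gab, III.2]. ∎

### 6.3. Proof of Corollary B

The map $\mathbb Z[\hat Q]\to k$ factors through the representation ring $\mathbb Z[\hat Q/\Gamma]$ of $H$. Restriction therefore gives ring maps
$$K^0_{\mathbb T}(\mathrm{Gr}_{\preceq\lambda})\otimes_{\mathbb Z[\hat Q]}k\longrightarrow K^0(\mathrm{Gr}^H_{\preceq\lambda})\otimes k .$$
Filter the source by the Schubert cells, and the target by their $H$-fixed subspaces. The Thom class of a cell restricts to the Thom class of its fixed subspace, multiplied by factors $1-e^{\pm\gamma}$ with $\gamma\notin\Gamma$. These factors are nonzero in $k$. So the maps are isomorphisms, and Theorem A gives the first assertion. The Chern character gives the second.

At each finite stage, the rank map $K^0\otimes k\to H^0(-;k)$ has nilpotent kernel. Hence the primitive idempotents of $Z(\mathcal O_k)$ correspond to the connected components of $\mathrm{Gr}^H$.

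For $\gamma\in\hat\Phi\cap\Gamma$, distinct points $\lambda$ and $s_\gamma\bullet\lambda$ are joined by a sphere in $\mathrm{Gr}^H$. Conversely, all cells of $\mathrm{Gr}^H$ have even dimension, so each component contains exactly one $0$-cell. The center of every other cell is joined to an earlier fixed point by one of these spheres. So the components correspond to the stated orbits. ∎

For example, let $t=1$ and let $q^2$ have order $\ell$. If all $d_i$ divide $\ell$, then $\hat\Phi\cap\Gamma=\Phi+\ell\mathbb Z\delta$. If all $d_i$ are prime to $\ell$, it is a rescaling of $\Phi^\vee+\ell\mathbb Z\delta$. The single space $\mathrm{Gr}$ thus accounts for the affine root systems of both $\mathfrak g$ and its Langlands dual.

### 6.4. Recovering Situ's theorems

Take $R=\hat S$ as in §1.2, with coordinates $\beta^\vee=d_\beta^{-1}\log t^\beta$ and $\delta=\log(q/\zeta)$. The element $1-e^{\beta+nd_\beta\delta}$ is a unit unless $l\mid n$. If $l\mid n$, it is a unit multiple of $\beta^\vee+n\delta$. Taken up to sign, these linear forms are pairwise coprime.

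Triangular elimination using (5.1) therefore identifies $\mathcal K_{\hat S}$ with the ring of functions $z:\Lambda\to\hat S$ satisfying
$$z(\lambda)\equiv z(s_{\beta+nd_\beta\delta}\bullet\lambda)\pmod{\beta^\vee+n\delta}\qquad(l\mid n).$$
This is the GKM description of the completed equivariant cohomology of the $\zeta$-fixed locus used in [Si1, §5]. Theorem A thus gives Situ's theorem over $\hat S$. Applying Theorem A to the quotients $S$ and $\mathbb C$ of $\hat S$ gives Theorem A of [Si1] and Theorem A of [Si2].
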